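\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Abb}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\DD}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

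\begin{document}

\title[Optimal regularity and rates for rate-independent systems]{Optimal regularity and sharp approximation rates for strong solutions to rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rate-independent systems with a mildly nonconvex potential and an elliptic regularizer. For every $s<1/2$ we prove that a force of class $H^{1+s}$ in time produces a velocity whose gradient lies in $H^s$ in space and time, up to the boundary. This fails for $s=1/2$. We then turn to the finite element approximation, whose error in the energy norm was known to be of order $h^{1/2}$. If the regularizer is the Laplacian, we obtain the order $h$ up to a logarithmic factor. For general regularizers and forces that are smooth in time we obtain every order below $4/5$, and we show by an example that $4/5$ cannot be increased.
\end{abstract}

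\maketitle

\section{Introduction}

Dry friction, plasticity and phase transformations in solids lead to evolution problems without an intrinsic time scale; see \cite{MR}. The model case for this paper is
\[
 \frac{\dot u}{|\dot u|}-\Delta u+\DD W_0(u)=f,\qquad u\colon[0,T]\times\Omega\to\R^m .
\]
For a class of such systems with convex total energy, Rindler, Schwarzacher and S\"uli \cite{RSS} proved that there is a unique strong solution, that $\nabla^2u$ is as integrable in space as $f$, and that $\nabla\dot u\in L^a(L^2)$ if $\dot f\in L^a(L^2)$. They also showed that finite elements of size $h$ approximate $u$ in $H^1$ with order $h^{1/2}$, whereas the best approximation has order $h$. It is natural to ask how regular the velocity really is, and whether half an order is really lost. We prove that
\begin{itemize}
\item $\nabla\dot u$ inherits any number $s<1/2$ of time derivatives from $\dot f$ and gains as many in space, up to the boundary, and the threshold $1/2$ is optimal;
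\item for the Laplacian, finite elements converge with order $h$ up to a logarithm;
\item for general elliptic regularizers this is false, and the critical order is $h^{4/5}$.
\end{itemize}

The regularity theory of \cite{RSS} was carried over to nonconvex energies in \cite{RSV}. We are not aware of any earlier differentiability result for $\nabla\dot u$ for these systems. The closest results concern a different model, elasto-plasticity with hardening. There, Frehse and Specovius-Neugebauer \cite{FS} obtained half a derivative of the stress velocity in time and in the interior. Bul\'{\i}\v{c}ek, Frehse and Specovius-Neugebauer \cite{BFS} reached the boundary with half a derivative in tangential directions and almost $1/5$ in the normal direction; see also \cite{Kn}. The idea of combining a one-sided time difference with a spatial shift comes from \cite{FS,BFS}, and our localized inward shifts are those of Savar\'e \cite{Sa}.

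Concerning approximation, the spatial order $1/2$ in \cite{MPPS,RSS} is, to our knowledge, the best that has been proved for this class without assuming additional regularity of the solution. The temporal error is better understood. Order $\tau^{1/2}$ in the time step goes back to \cite{MT}. Order $\tau$ was shown for quadratic energies by Bartels \cite{Ba}, and for a local minimization scheme with nonquadratic energy by Meyer and Sievers \cite{MS}. Our temporal estimate is a variant of these results and of \cite{NSV}, so the novelty lies in the spatial estimates. They rest on a doubling of the space variable, in the spirit of Kuznetsov's method for conservation laws \cite{Ku}.

\subsection{Strong solutions}

We write $H^s=W^{s,2}$ and $V=H^1_0(\Omega;\R^m)$. Further, $\|\cdot\|$ is the $L^2(\Omega)$-norm, $\|w\|_V=\|\nabla w\|$, and $\pr{\cdot,\cdot}$ is the $L^2$-product or the duality between $V'$ and $V$. With $\cR_1(w)=\int_\Omega R_1(w)\dd x$, the problem reads
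\begin{equation}\label{eq:PDE}
 z:=f+\cL_tu-\DD W_0(u)\in\partial\cR_1(\dot u)\quad\text{for a.e.\ }t\in(0,T),\qquad u(0)=u_0 .
\end{equation}
A \emph{strong solution} is a bounded function $u\in W^{1,1}(0,T;V)$ with $z\in L^\infty(0,T;L^2)$ that satisfies \eqref{eq:PDE}.

Let $X^h\subset V$ be a finite element space, $\Pi^h$ the Ritz projection onto $X^h$ associated with $\cL_t$, and $t_k=k\tau$ with $T/\tau\in\mathbb N$. The scheme of \cite{RSS} starts from $u^h_{-1}=\Pi^hu_0$. For $k\ge0$ it defines $u^h_k$ as the minimizer of
\[
 w\mapsto\cR_1(w-u^h_{k-1})-\tfrac12\pr{\cL_{t_k}w,w}+\int_\Omega W_0(w)\dd x-\pr{f(t_k),w},\qquad w\in X^h .
\]
The piecewise affine interpolant of these values in time is denoted by $u^h_\tau$.

\subsection{Motivating example}\label{ssc:ex}

Let $m=1$, $R_1=|\cdot|$, $\cL_t=\Delta$, $\Omega=B_2(0)\subset\R^d$, $d\le3$, $T=1$, and let $W_0$ be constant on $[-1,1]$. Put
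\[
 u=\tfrac1{50}(1+t-|x|^2)_+^2,\qquad f=1+\tfrac1{50}\bigl(4d(1+t)-(8+4d)|x|^2\bigr).
\]
Where $|x|^2<1+t$ we have $\dot u>0$ and $z=1$. Elsewhere $\dot u=0$ and $z=f\in[-1,1]$. So $u$ is a strong solution with a polynomial force. Nevertheless $\nabla\dot u$ jumps across a moving sphere, and hence lies neither in $L^2(0,T;H^{1/2})$ nor in $H^{1/2}(0,T;L^2)$. We will see that in the scale $H^s$ nothing worse can happen.

\subsection{Assumptions}

Let $\Sigma_\ell=\{x\in\Omega:\dist(x,\partial\Omega)<\ell\}$. We work under the following hypotheses.
\begin{enumerate}[({A}1)]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded open set of class $C^{1,1}$, with Poincar\'e constant $C_P$.
\item $R_1\colon\R^m\to\R$ is convex and positively $1$-homogeneous.
\item $[\cL_tw]^\beta=\partial_j(A^{\alpha\beta}_{ij}(t,x)\partial_iw^\alpha)$, where $\Abb=(A^{\alpha\beta}_{ij})$ satisfies $A^{\alpha\beta}_{ij}=A^{\beta\alpha}_{ji}$ and $\xi:\Abb:\xi\ge\kappa|\xi|^2$ with $\kappa>0$. Both $\Abb$ and $\partial_t\Abb$ are Lipschitz on $[0,T]\times\overline\Omega$.
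\item $W_0\in C^{2,1}_{\rm loc}(\R^m;[0,\infty))$ and $\DD^2W_0\ge-\mu$, where $0<\mu C_P^2<\kappa$. For some $q\in(1,\infty)$ we have $C^{-1}(|v|^q-1)\le W_0(v)\le C(|v|^q+1)$ and $|\DD W_0(v)|\le C(1+|v|^{q-1})$.
\item $f\in W^{1,a}(0,T;L^2)$ for some $a\in(1,\infty]$.
\item $u_0\in V\cap H^2$ is stable, that is, $f(0)+\cL_0u_0-\DD W_0(u_0)\in\partial\cR_1(0)$.
\item $X^h$ consists of the continuous piecewise affine functions on a quasiuniform triangulation of a polyhedron $\Omega_h\subset\Omega$ that vanish outside $\Omega_h$, and $\Omega\setminus\Omega_h\subset\Sigma_{Ch^2}$.
\end{enumerate}
Conditions (A1)--(A6) are those under which \cite{RSS} proves existence and uniqueness, with two differences: there $\partial_t\Abb$ is only bounded, and $\DD^3W_0$ may have a weak singularity at the origin. By \cite[Theorems 1.3 and 1.6]{RSS}, problem \eqref{eq:PDE} has exactly one strong solution, and
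\begin{equation}\label{eq:known}
 u\in L^\infty(0,T;H^2),\qquad\dot u\in L^a(0,T;V).
\end{equation}
Condition (A7) gives the standard estimate
\begin{equation}\label{eq:ritz}
 \|w-\Pi^hw\|+h\|w-\Pi^hw\|_V+h^{d/2}\|w-\Pi^hw\|_{L^\infty}\le Ch^2\|w\|_{H^2},\qquad w\in V\cap H^2 .
\end{equation}

\subsection{Main results}

The first theorem extends the velocity estimate in \eqref{eq:known}, which corresponds to $s=0$, to the largest possible range of $s$.

\begin{theorem}\label{thm:reg}
Assume (A1)--(A6), and let $f\in H^{1+s}(0,T;L^2)$ with $0<s<1/2$. Then
\[
 \dot u\in H^s(0,T;V)\cap L^2(0,T;H^{1+\theta}(\Omega))\qquad\text{for all }\ \theta<\frac{3s}{2+2s}.
\]
In particular, $\nabla\dot u\in H^s((0,T)\times\Omega)$.
\end{theorem}

No spatial differentiability of $f$ is assumed. By Section~\ref{ssc:ex}, the last assertion is false for $s=1/2$. For the error estimates we put
\[
 \beta=1\quad\text{if }\dot f\in BV(0,T;L^2),\qquad\beta=\min\{\tfrac12,1-\tfrac1a\}\quad\text{otherwise}.
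\]

\begin{theorem}\label{thm:rate}
Assume (A1)--(A7). If $\dot f\in BV(0,T;L^2)$, then for every $\gamma<4/5$ and all small $h,\tau$,
\[
 \max_{[0,T]}\|u-u^h_\tau\|_V\le C_\gamma(h^\gamma+\tau^\beta).
\]
Without the additional condition on $f$, the same holds for every $\gamma<3/5$.
\end{theorem}

\begin{theorem}\label{thm:lap}
Assume (A1)--(A7), and let $\cL_t=\Delta$ and $\partial\Omega$ be smooth. Then for all small $h,\tau$,
\[
 \max_{[0,T]}\|u-u^h_\tau\|_V\le C\bigl(h|\log h|^4+\tau^\beta\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
Assume (A1) and (A7) with $[-2,2]^2\subset\Omega\subset\R^2$. For dyadic $h$, let the triangulation of $[-2,2]^2$ consist of squares of side $h$ cut by parallel diagonals. Then there are data satisfying (A2)--(A6), with $m=6$, constant $\Abb$ and $f\in C^\infty([0,T];C(\overline\Omega))$, and a sequence $h\to0$ along which
\[
 \max_{[0,T]}\|u-u^h_\tau\|_V\ge h^{4/5+o(1)}\qquad\text{for all }\tau\le h .
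\]
\end{theorem}

\begin{remark}
The bound in \cite[Theorem 6.1]{RSS} is $C(h^{1/2}+\tau^{\min\{1,a-1\}/2})$ in $L^2(0,T;V)$, and it requires $q\le4$ if $d=3$. Theorem~\ref{thm:rate} uses (A7) only through \eqref{eq:ritz}, so it also covers curved elements with this property. We do not know whether the logarithm in Theorem~\ref{thm:lap} can be removed, or whether $\gamma=4/5$ is admissible in Theorem~\ref{thm:rate}. We do not claim that the exponent $3/5$ is optimal.
\end{remark}

Section~\ref{sc:formal} explains the exponents. Section~\ref{sc:comp} contains a comparison estimate, from which we derive Theorem~\ref{thm:reg} in Section~\ref{sc:reg} and Theorems~\ref{thm:rate} and~\ref{thm:lap} in Section~\ref{sc:rate}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sc:sharp}.

\section{Formal a-priori estimates}\label{sc:formal}

This section is heuristic and is not used in the proofs. Let $W_0=0$, $\cL_t=\Delta$, and let $f$ be smooth. Then $v=\dot u$ solves $\dot z-\Delta v=\dot f$. Testing with $z$ bounds $\iint\nabla z:\nabla v$, and the integrand is nonnegative since $z\in\partial R_1(v)$. So the defect $R_1(v(y))-z(x)\cdot v(y)$ is on average of size $\ell^2$ when $|x-y|\le\ell$. Now use a shift of $v$ by $\ell$, averaged over a time span $r$, as a test function. This costs $r+\ell+\ell^2/r$ in the Dirichlet integral, and $r=\ell$ yields half a derivative of $\nabla v$.

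Similarly, mollifying the velocities at scale $\ell$ before testing costs only $\ell^2$ in the squared error. The finite element method then contributes $h^2$ times the $H^2$-norm of the mollified velocity, that is, $h^2\ell^{-1/2}$. The two terms balance at $\ell=h^{4/5}$. For the Laplacian one can do better, because the Ritz projection has a \emph{scalar} kernel. This allows us to bound the second term, scale by scale, by the nonnegative defect itself.

\section{Comparison of solutions}\label{sc:comp}

\subsection{Preliminaries}\label{ssc:prelim}

Constants $C,c>0$ do not depend on $h$, $\tau$, $t$ or on the scale parameters introduced below. We set
\[
 A=A(t)=-\cL_t,\qquad L=-\Delta,\qquad\cN_t(w)=Aw+\DD W_0(w),\qquad\nu(t)=1+\|\dot f(t)\|,
\]
with Dirichlet conditions for $A$ and $L$. For $w\in V$ and $2\le p<\infty$ we have $\|w\|_{W^{2,p}}\le C_p\|Aw\|_{L^p}$, and likewise for $L$; see \cite[Chapter 7]{GM}.

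The function $R_1$ is the support function of the compact convex set $K=\partial R_1(0)$. Let $\cK$ be the set of measurable maps $\Omega\to K$. Then $\partial\cR_1(w)\subset\cK$, and for $\zeta\in\cK$,
\begin{equation}\label{eq:normal}
 \zeta\in\partial\cR_1(w)\iff\zeta\cdot w=R_1(w)\ \text{a.e.}\iff\pr{\zeta'-\zeta,w}\le0\ \text{ for all }\zeta'\in\cK .
\end{equation}

We make two normalizations. First, subtracting a constant from $f$ and the corresponding linear function from $R_1$, we may assume that $0$ lies in the relative interior of $K$. Then $|\zeta\cdot v|\le CR_1(v)$ for $\zeta\in K$. Second, we change $W_0$ outside the ball of radius $\|u\|_{L^\infty}+1$ so that $\DD^2W_0$ is bounded and Lipschitz, and still $\ge-\mu$. To do so, cut off the convex function $W_0+\frac\mu2|\cdot|^2$ far out, and add a large multiple of a smooth convex function that vanishes on the ball and is a uniformly convex quadratic where the cut-off acts. Now $\cN_t\colon V\to V'$ is Lipschitz and strongly monotone. We check in Section~\ref{ssc:proofrate} that the change does not affect $u^h_\tau$.

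We have $z\in W^{1,1}(0,T;V')$ and $z(t)\in\cK$ for all $t$. By \eqref{eq:normal}, $t'\mapsto\pr{z(t'),\dot u(t)}$ is maximal at $t'=t$. Hence, for a.e.\ $t$,
\begin{equation}\label{eq:zdot}
 \dot z=g-\cA\dot u,\qquad\pr{\dot z,\dot u}=0,\qquad\text{where }\ g=\dot f-\dot Au,\quad\cA=A+\DD^2W_0(u).
\end{equation}
As $\cA$ is uniformly coercive, $\|\dot u\|_V\le C\nu$.

The Euler--Lagrange equation of the scheme provides $z^h_k\in\partial\cR_1(u^h_k-u^h_{k-1})$ with $z^h_k=f(t_k)-\cN_{t_k}(u^h_k)$ as functionals on $X^h$. From $\pr{z^h_0-z(0),u^h_0-\Pi^hu_0}\ge0$ and \eqref{eq:ritz} we get $\|u^h_0-u_0\|_V\le Ch$. Since $\cK$ is bounded, $\|u^h_k\|_V\le C$. From $\pr{z^h_k-z^h_{k-1},u^h_k-u^h_{k-1}}\ge0$ we then get
\begin{equation}\label{eq:incr}
 \|u^h_k-u^h_{k-1}\|_V\le C\nu_k,\qquad\nu_k=\int_{t_{k-1}}^{t_k}\nu\dd t,\quad k\ge1 .
\end{equation}
Let $\tau\to0$ with $h$ fixed. Along a subsequence, $u^h_\tau$ converges uniformly and $\dot u^h_\tau$ weakly. The piecewise constant interpolants of $z^h_k$ converge weakly*, and uniformly as functionals on $X^h$. By lower semicontinuity of $\cR_1$, the limits satisfy $u^h(0)=u^h_0$ and
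\begin{equation}\label{eq:semi}
 z^h\in\cK,\qquad z^h=f-\cN_t(u^h)\ \text{ on }X^h,\qquad z^h\in\partial\cR_1(\dot u^h),\qquad\|\dot u^h\|_V\le C\nu
\end{equation}
for a.e.\ $t$. By weak compactness of $\cK$ we can arrange that the first two relations hold for all $t$. We also admit $h=0$, meaning $X^h=V$, $u^h=u$, $z^h=z$.

The next lemma is the basis of the uniqueness proofs in \cite{MT,RSS}.

\begin{lemma}\label{lem:MT}
Let $w_1,w_2\in W^{1,1}(0,T;V)$ and $e=w_1-w_2$. Then
\[
 \int_0^t\pr{\cN(w_1)-\cN(w_2),\dot e}\ge c\|e(t)\|_V^2-C\|e(0)\|_V^2-C\int_0^t(1+\|\dot w_1\|+\|\dot w_2\|)\|e\|_V^2 .
\]
\end{lemma}

\begin{proof}
The operator $\cB=A+\int_0^1\DD^2W_0(w_2+\rho e)\dd\rho$ is symmetric and uniformly coercive. As $V\subset L^4$, it is absolutely continuous in $t$ with $|\pr{\dot\cB e,e}|\le C(1+\|\dot w_1\|+\|\dot w_2\|)\|e\|_V^2$. The integrand on the left equals $\frac12\frac{\mathrm d}{\mathrm dt}\pr{\cB e,e}-\frac12\pr{\dot\cB e,e}$.
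\end{proof}

\subsection{Doubling the space variable}

Fix $t\in[0,T]$. For each of the two pairs $(\zeta,w)=(z^h,u)$ and $(\zeta,w)=(z,u^h)$ define
\[
 P(y)=\int_0^tR_1(\dot w(y)),\qquad D(x,y)=P(y)-\int_0^t\zeta(x)\cdot\dot w(y),\qquad x,y\in\Omega .
\]
Then $0\le D(x,y)\le CP(y)$ and $\int_\Omega P\le C$. For $\ell>0$ let $S$ be either $\ee^{-\ell^2L}$ or $(I+\ell^2L)^{-1}$. This operator has a symmetric kernel $S(x,y)\ge0$, and $S1\le1$. Thus
\[
 \int_0^t\cR_1(\dot w)-\pr{\zeta,S\dot w}=\iint S(x,y)D(x,y)\dd x\dd y+\int(1-S1)P\dd y\ \ge0 .
\]
Let $\cD(S)$ be the sum of these quantities over the two pairs.

\begin{lemma}\label{lem:dom}
For both pairs, both choices of $S$ and all $\ell>0$,
\[
 \ell^{-d}\iint_{|x-y|\le\ell}D\dd x\dd y+\int_{\Sigma_{2\ell}}P\dd y\le C\cD(S).
\]
\end{lemma}

\begin{proof}
Let $\ell^2\le\sigma\le2\ell^2$, and let $p_\sigma$ be the kernel of $\ee^{-\sigma L}$. If $y\notin\Sigma_{2\ell}$ and $|x-y|\le\ell$, then $p_\sigma(x,y)\ge c\ell^{-d}$ by comparison with the Dirichlet heat kernel of $B_{2\ell}(y)$. If $y\in\Sigma_{2\ell}$, then $|B_{3\ell}(y)\setminus\Omega|\ge c\ell^d$, so $1-(\ee^{-\sigma L}1)(y)\ge c$ by comparison with the heat kernel of $\R^d$. Since $D\le CP$, the left-hand side is at most $C\cD(\ee^{-\sigma L})$. For the resolvent, use $(I+\ell^2L)^{-1}=\int_0^\infty\ee^{-\rho}\ee^{-\rho\ell^2L}\dd\rho$ and $\cD\ge0$.
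\end{proof}

We now put $e=u-u^h$, $Q=I-S$, $\Gamma=h^2+\int_0^t\nu\|e\|_V^2$, and
\[
 F=f-\DD W_0(u),\qquad F^h=f-\DD W_0(u^h),\qquad b^h=F^h-z^h,\qquad\tilde u=A^{-1}b^h .
\]
The functions $F,F^h$ are bounded in $W^{1,1}(0,T;L^2)$. Moreover $\|\tilde u\|_{H^2}\le C\|b^h\|\le C$ and $u^h=\Pi^h\tilde u$. Writing $u^h=\tilde u+(u^h-\tilde u)$, we infer from \eqref{eq:ritz} and the spectral theorem that
\begin{equation}\label{eq:SQ}
 \|Qw\|+\ell\|Qw\|_V+\ell^2\|Sw\|_{H^2}\le C\ell^2\qquad\text{for }w\in\{u,u^h\},\ \ell\ge h .
\end{equation}

\begin{lemma}\label{lem:basic}
For $\ell\ge h$,
\[
 \cD(S)+c\|e(t)\|_V^2\le C(\ell^2+\Gamma)+\int_0^t\pr{b^h,(I-\Pi^h)S\dot u}-\int_0^t\bigl(\pr{Au^h,Q\dot u}+\pr{Au,Q\dot u^h}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:normal}, $\cD(S)=\int_0^t\pr{z-z^h,\dot e}+\pr{z^h,Q\dot u}+\pr{z,Q\dot u^h}$. The functional $A(\tilde u-u^h)$ vanishes on $X^h$, so
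\begin{align*}
 \pr{z-z^h,\dot e}&=-\pr{\cN(u)-\cN(u^h),\dot e}+\pr{A(\tilde u-u^h),\dot u},\\
 \pr{z^h,Q\dot u}&=\pr{F^h,Q\dot u}-\pr{Au^h,Q\dot u}-\pr{A(\tilde u-u^h),Q\dot u},\\
 \pr{z,Q\dot u^h}&=\pr{F,Q\dot u^h}-\pr{Au,Q\dot u^h}.
\end{align*}
The two terms with $\tilde u-u^h$ add up to $\pr{A(\tilde u-u^h),S\dot u}=\pr{b^h,(I-\Pi^h)S\dot u}$. The terms with $F$ and $F^h$ contribute $O(\ell^2)$, by integration by parts in time and \eqref{eq:SQ}. Lemma~\ref{lem:MT} finishes the proof.
\end{proof}

\subsection{The commutator}

\begin{proposition}\label{prop:main}
Suppose that $\dot u\in L^1(0,T;H^{1+\theta})$ with $0\le\theta<1/2$. Let $\eps>0$, $0\le h\le\ell\le1$, $\ell>0$, and $S=(I+\ell^2L)^{-1}$. Then
\[
 \cD(S)+\|e(t)\|_V^2\le C_\eps\bigl(\ell^{3/2+\theta-\eps}+h^2\ell^{\theta-1}\bigr).
\]
\end{proposition}

\begin{proof}
Write $\bar u=Su$ and $\bar u^h=Su^h$. The domain of $L^{(1+\theta)/2}$ is $V\cap H^{1+\theta}$. The fractional Hardy inequality \cite[Theorem 1.4.4.4]{Gr} gives $\|w\|_{L^2(\Sigma_\ell)}\le C\ell^\theta\|w\|_{H^\theta}$. Therefore
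\begin{equation}\label{eq:smooth}
 \int_0^T\|\dot{\bar u}\|_{H^2}+\ell^{-1}\|\nabla\dot{\bar u}\|_{L^2(\Sigma_\ell)}\le C\ell^{\theta-1}.
\end{equation}
By \eqref{eq:ritz}, the first integral in Lemma~\ref{lem:basic} is thus $O(h^2\ell^{\theta-1})$. Since $Q=\ell^2LS$, the integrand of the second one is
\[
 \frac{\mathrm d}{\mathrm dt}\pr{AQu^h,Qu}-\pr{\dot AQu^h,Qu}+\ell^2\bigl(\pr{A\bar u^h,L\dot{\bar u}}+\pr{A\bar u,L\dot{\bar u}^h}\bigr),
\]
and the first two terms contribute $O(\ell^2)$ by \eqref{eq:SQ}.

Split $A=A_2+A_1$, where $[A_2w]^\beta=-A^{\alpha\beta}_{ij}\partial_{ij}w^\alpha$ and $A_1$ is of first order. By (A3), $A_1\bar u$ and $A_1\bar u^h$ are bounded in $W^{1,1}(0,T;L^2)$. We integrate by parts in time in all terms except $\pr{A_2\bar u^h,L\dot{\bar u}}$. With \eqref{eq:SQ} this gives
\[
 \int_0^t\pr{A\bar u^h,L\dot{\bar u}}+\pr{A\bar u,L\dot{\bar u}^h}=O(1)+\int_0^t\mathfrak c(\bar u^h,\dot{\bar u}),
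\]
where, by the symmetry of $\Abb$,
\[
 \mathfrak c(w,v):=\pr{A_2w,Lv}-\pr{A_2v,Lw}=\int_\Omega A^{\alpha\beta}_{ij}\bigl(\partial_{ij}w^\alpha\partial_{kk}v^\beta-\partial_{kk}w^\alpha\partial_{ij}v^\beta\bigr)\dd x .
\]
The bracket is a divergence: for scalar $w,v\in H^2$,
\[
 \partial_{ij}w\,\partial_{kk}v-\partial_{kk}w\,\partial_{ij}v=\partial_k(\partial_{ij}w\,\partial_kv+\partial_{ik}w\,\partial_jv)-\partial_j(\partial_{ik}w\,\partial_kv)-\partial_i(\partial_{kk}w\,\partial_jv).
\]
Insert $1=\eta+(1-\eta)$ with $\eta=\min\{1,\dist(\cdot,\partial\Omega)/\ell\}$, and integrate by parts in the term with $\eta$. We obtain
\begin{equation}\label{eq:comm}
 |\mathfrak c(w,v)|\le C\|w\|_{H^2}\|\nabla v\|+C\|\nabla^2w\|_{L^2(\Sigma_\ell)}\bigl(\|v\|_{H^2}+\ell^{-1}\|\nabla v\|_{L^2(\Sigma_\ell)}\bigr).
\end{equation}

Now decompose
\[
 \bar u^h=SA^{-1}F^h-SA^{-1}z^h+S(u^h-\tilde u).
\]
The first summand is bounded in $W^{1,1}(0,T;H^2)$. Integrating by parts in time, we see that it contributes $O(1)$ to $\int_0^t\mathfrak c(\bar u^h,\dot{\bar u})$. The second is bounded in $W^{2,p}$ for every $p<\infty$, because $z^h$ is bounded and $S$ is an $L^p$-contraction commuting with $L$. Its Hessian therefore has norm $O(\ell^{1/2-\eps})$ in $L^2(\Sigma_\ell)$. By \eqref{eq:comm} and \eqref{eq:smooth} it contributes $O(\ell^{\theta-1/2-\eps})$. The third has $H^2$-norm $O(h^2\ell^{-2})$ and contributes $O(h^2\ell^{\theta-3})$.

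Multiplying by $\ell^2$, we arrive at the assertion with an additional term $C\Gamma$ on the right. Gronwall's lemma removes it.
\end{proof}

\section{Regularity of solutions}\label{sc:reg}

Let $f\in H^{1+s}(0,T;L^2)$, $0<s<1/2$. Extend $f,\Abb,u,z$ constantly in time outside $[0,T]$ and set $v=\dot u$. Then \eqref{eq:zdot} holds on $\R$, with $v=g=0$ outside $[0,T]$. Time integrals in this section are over $\R$. We have $v\in L^2(\R;V)$ and $g\in L^2(\R;L^2)$. Also $g\in H^s(\R;V')$, since extension by zero preserves $H^s$ for $s<1/2$. Finally $\nu\in L^{2/(1-2s)}(0,T)$ by Sobolev embedding, whence
\begin{equation}\label{eq:Ahold}
 \|\cA(t+r)-\cA(t)\|_{V\to V'}\le C\min\{1,r^{1/2+s}\},\qquad r>0 .
\end{equation}
Let $M_rw(t)=\frac1r\int_0^rw(t+\rho)\dd\rho$. The Fourier multiplier of $I-M_r$ is bounded by $C\min\{1,r|\omega|\}$.

\subsection{Estimates in time}

By \eqref{eq:normal}, $\pr{M_r\dot z(t),v(t)}=r^{-1}\pr{z(t+r)-z(t),v(t)}\le0$. Together with \eqref{eq:zdot} this yields
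\[
 \int\pr{(I-M_r)(\cA v),v}\le\int\pr{(I-M_r)g,v}.
\]
If a prime denotes the time shift by $\rho$, then
\[
 2\int\pr{\cA v-\cA'v',v}=\int\pr{\cA'(v'-v),v'-v}-\int\pr{(\cA'-\cA)v,v}.
\]
We average over $\rho\in(0,r)$ and apply \eqref{eq:Ahold} and Plancherel's theorem. The mean of $|\ee^{\ii\omega\rho}-1|^2$ is at least $1$ when $r|\omega|\ge2$, so
\[
 \int_{r|\omega|\ge2}\|\hat v\|_V^2\dd\omega\le C\int\min\{1,r|\omega|\}\|\hat g\|_{V'}\|\hat v\|_V\dd\omega+C\min\{1,r^{1/2+s}\}.
\]
Multiply by $r^{-1-2s}$ and integrate over $r>r_0$. Since $0<s<1/2$, the weight $k(\omega)=\min\{|\omega|,1/r_0\}^{2s}$ satisfies
\[
 \int k\|\hat v\|_V^2\dd\omega\le C\int k\|\hat g\|_{V'}\|\hat v\|_V\dd\omega+C,
\]
with $C$ independent of $r_0$. Young's inequality and $r_0\to0$ give $v\in H^s(\R;V)$.

\subsection{Estimates in space}

We claim that for $0\le\theta<1/2$,
\begin{equation}\label{eq:boot}
 v\in L^2(H^{1+\theta})\quad\Longrightarrow\quad v\in L^2(H^{1+\theta'})\ \text{ for all }\ \theta'<\frac{s(3/2+\theta)}{1+2s}.
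\end{equation}
Fix $0<\alpha<3/2+\theta$. Take $h=0$ and $t=T$ in Section~\ref{sc:comp}, extend $v$ and $D$ by zero in space, and let $\delta(y)=\int_\Omega D(x,x-y)\dd x$. Lemma~\ref{lem:dom} and Proposition~\ref{prop:main} give
\begin{equation}\label{eq:delta}
 \ell^{-d}\int_{|y|\le\ell}\delta(y)\dd y\le C\ell^\alpha,\qquad0<\ell\le1 .
\end{equation}

Since $\partial\Omega$ is Lipschitz, there is a finite smooth partition of unity on $\overline\Omega$ with the following property. For each member $\phi$ there is a ball $B\subset B_1(0)$ such that $(\Omega+y)\cap\operatorname{supp}\phi\subset\Omega$ whenever $y\in\ell B$, $0<\ell\le1$. For such $y$, the functions
\[
 w_y=\phi\,v(\cdot-y)+(1-\phi)v
\]
are uniformly bounded in $H^s(\R;V)$. Let $\cJ(w)=\int\frac12\pr{\cA w,w}-\pr{g,w}$. By \eqref{eq:zdot}, every $w\in L^2(\R;V)$ satisfies
\begin{equation}\label{eq:J}
 c\|w-v\|_{L^2(V)}^2\le\frac12\int\pr{\cA(w-v),w-v}=\cJ(w)-\cJ(v)+\int\pr{\dot z,w}.
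\end{equation}
We choose $w=M_r^*w_y$, where $M_r^*$ is the backward average and $r\le1$. Three estimates are needed.

First, $\nabla w_y$ differs from $\phi\nabla v(\cdot-y)+(1-\phi)\nabla v$ by $O(|y|)$ in $L^2(L^2)$, and $w_y$ differs from $v$ by the same amount. We use the convexity of $\xi\mapsto\xi:\Abb:\xi$, then a change of variables and the Lipschitz continuity of $\phi\Abb$. This gives
\[
 \cJ(w_y)\le\cJ(v)+C|y|.
\]
Second, we apply Jensen's inequality and \eqref{eq:Ahold} to the quadratic part of $\cJ$, and the multiplier bound for $I-M_r$ to the linear part. As $g$ and $w_y$ are of class $H^s$ in time,
\[
 \cJ(M_r^*w_y)\le\cJ(w_y)+Cr^{2s},\qquad\|M_r^*w_y-w_y\|_{L^2(V)}^2\le Cr^{2s}.
\]
Third, $(z(t+r)-z(t))\cdot v(t)\le0$ and $z(t+r,x)\cdot v(t,x-y)\le R_1(v(t,x-y))$ hold pointwise. Hence
\[
 \int\pr{\dot z,M_r^*w_y}=\frac1r\int\pr{z(t+r)-z(t),w_y(t)}\dd t\le\frac{\delta(y)}r .
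\]

For $y\in\R^d$ let $\varpi(y)$ be the norm of $(\phi v)(\cdot-y)-\phi v$ in $L^2(\R;H^1(\R^d))$. For $y\in\ell B$ we have $\varpi(y)\le C\|w_y-v\|_{L^2(V)}+C|y|$. So \eqref{eq:J} and the three estimates yield
\[
 \varpi(y)^2\le C\bigl(\ell+r^{2s}+\delta(y)/r\bigr).
\]
Take $r=\ell^{\alpha/(1+2s)}$ and put $\vartheta=s\alpha/(1+2s)<1/2$. By \eqref{eq:delta}, the mean of $\varpi$ over $\ell B$ is at most $C\ell^\vartheta$. Now average the inequality $\varpi(y)\le\varpi(y+y')+\varpi(y')$ over $y'$ in the ball concentric with $\ell B$ of half the radius. We get $\varpi(y)\le C\ell^\vartheta$ for all $|y|\le c\ell$. Hence $\int_{|y|\le1}\varpi(y)^2|y|^{-d-2\theta'}\dd y<\infty$ for $\theta'<\vartheta$. Summing over $\phi$ proves \eqref{eq:boot}.

\subsection{Proof of Theorem~\ref{thm:reg}}

The map $\theta\mapsto s(3/2+\theta)/(1+2s)$ is an increasing contraction, and its fixed point $3s/(2+2s)$ lies in $(s,1/2)$. Starting from $\theta=0$, finitely many applications of \eqref{eq:boot} therefore reach any $\theta<3s/(2+2s)$. In particular $\nabla v\in L^2(H^s)\cap H^s(L^2)=H^s((0,T)\times\Omega)$. \qed

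\section{Convergence with a rate}\label{sc:rate}

\subsection{The error in time}

\begin{proposition}\label{prop:time}
Uniformly in $h$, we have $\max_{[0,T]}\|u^h-u^h_\tau\|_V\le C\tau^\beta$.
\end{proposition}

\begin{proof}
Write $U=u^h_\tau$ and $e=u^h-U$, and let $Z$ be the piecewise affine interpolant of the $z^h_k$. On $I_k=(t_{k-1},t_k)$ the derivatives are constants $\dot U_k,\dot Z_k$. On $X^h$ we have $Z=\Phi+\rho$, where $\Phi(t)=f(t)-\cN_t(U(t))$ and $\rho$ is the piecewise affine interpolant of $\Phi$ minus $\Phi$. Adding $\pr{z^h-Z,\dot u^h}\ge0$ and $\pr{z^h_k-z^h,\dot U_k}\ge0$ gives
\begin{equation}\label{eq:time}
 \pr{\cN(u^h)-\cN(U),\dot e}\le-\pr{\rho,\dot e}+(t_k-t)\pr{\dot Z_k,\dot U_k}\qquad\text{on }I_k .
\end{equation}
By \eqref{eq:incr} and \eqref{eq:semi}, the right-hand side has $L^1(I_k)$-norm at most $C\nu_k^2$. H\"older's inequality gives $\sum_k\nu_k^2\le C\tau^{\min\{1,2-2/a\}}$. Lemma~\ref{lem:MT} and Gronwall's lemma now settle the case $\beta\le1/2$.

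Let $\dot f\in BV(0,T;L^2)$. Then $\dot U$ is bounded in $V$, and $\dot\Phi=G-\cB\dot U$. Here $G=\dot f-\dot AU$ is bounded in $BV(0,T;V')$, and $\cB=A+\DD^2W_0(U)$ is uniformly Lipschitz in $t$. Hence $\int_0^T\|\dot\rho\|_{V'}\le C\tau$, and integration by parts gives $|\int_0^t\pr{\rho,\dot e}|\le C\tau\max_{[0,T]}\|e\|_V$.

Let $G_k,\cB_k$ be the means over $I_k$, and put $\dot U_0=0$. By \eqref{eq:normal}, $\pr{\dot Z_k,\dot U_{k-1}}\le0\le\pr{\dot Z_k,\dot U_k}$. Thus
\begin{align*}
 0\le\pr{\dot Z_k,\dot U_k}&\le\pr{G_k-\cB_k\dot U_k,\dot U_k-\dot U_{k-1}}\\
 &\le\pr{G_k,\dot U_k-\dot U_{k-1}}-\tfrac12\pr{\cB_k\dot U_k,\dot U_k}+\tfrac12\pr{\cB_k\dot U_{k-1},\dot U_{k-1}}.
\end{align*}
Summation by parts shows that $\sum_k\pr{\dot Z_k,\dot U_k}\le C$. So the last term in \eqref{eq:time} contributes $O(\tau^2)$. Lemma~\ref{lem:MT} and Gronwall's lemma give $\max\|e\|_V^2\le C\tau^2+C\tau\max\|e\|_V$.
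\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}\label{ssc:proofrate}

Proposition~\ref{prop:main} with $\ell=h^{4/5}$ gives
\[
 \max_{[0,T]}\|u-u^h\|_V\le C_\eps h^{(3+2\theta-2\eps)/5}.
\]
We may always take $\theta=0$. If $\dot f\in BV(0,T;L^2)$, then $f\in H^{1+s}(0,T;L^2)$ for all $s<1/2$, and Theorem~\ref{thm:reg} allows every $\theta<1/2$. With Proposition~\ref{prop:time}, this proves the theorem for the modified potential.

It remains to undo the modification. We have $u^h_k=\Pi^h\tilde u_k$, where $\tilde u_k=A^{-1}(f(t_k)-\DD W_0(u^h_k)-z^h_k)$ is bounded in $H^2$. By \eqref{eq:ritz} and the error estimate, $\tilde u_k-u(t_k)\to0$ in $V$ as $h,\tau\to0$, uniformly in $k$. By interpolation the same holds in $L^\infty$, and \eqref{eq:ritz} gives $u^h_k-u(t_k)\to0$ in $L^\infty$. So for small $h,\tau$ the $u^h_k$ take values where $W_0$ was not changed. They then solve the Euler--Lagrange equations of the original strictly convex problems. \qed

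\subsection{Proof of Theorem~\ref{thm:lap}}

Let $A=L$ and $\Lambda=|\log h|$. In view of the two preceding subsections, it suffices to prove $\|e(t)\|_V^2\le Ch^2\Lambda^{d+5}$ for $e=u-u^h$. We apply Lemma~\ref{lem:basic} with $S=S_\sigma:=\ee^{-\sigma L}$. The last integrand there is now $\frac{\mathrm d}{\mathrm dt}\pr{Lu,Qu^h}$. So by \eqref{eq:SQ}, for all $\sigma\ge h^2$,
\begin{equation}\label{eq:lap}
 \cD(S_\sigma)+c\|e(t)\|_V^2\le C(\sigma+\Gamma)+\cE(\sigma),\qquad\cE(\sigma):=\int_0^t\pr{b^h,(I-\Pi^h)S_\sigma\dot u}.
\end{equation}
For $\sigma\ge1$ we have $|\cE(\sigma)|\le Ch^2$. For smaller $\sigma$ we will bound $\cE'(\sigma)$ in terms of $\cD$.

Put $\lambda=1/\sigma$, let $\Pi^h_\lambda$ be the Ritz projection for $L+\lambda$, and set $E_\sigma=(I-\Pi^h_\lambda)S_\sigma$. Comparing the two Galerkin orthogonalities, one finds
\begin{equation}\label{eq:res}
 I-\Pi^h=(I+\lambda\Pi^hL^{-1})(I-\Pi^h_\lambda).
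\end{equation}
The operator $\Pi^hL^{-1}$ is symmetric and nonnegative on $L^2$, and it maps $b^h$ to $u^h$. Therefore
\[
 \pr{b^h,(I-\Pi^h)S_\sigma w}=\pr{b^h+\lambda u^h,E_\sigma w},\qquad\|E_\sigma w\|\le\|(I-\Pi^h)S_\sigma w\|\le Ch^2\lambda\|w\|,
\]
and consequently $\lambda|\pr{u^h,E_\sigma w}|\le Ch^2\lambda\|w\|$. Using $b^h=F^h-z^h$ and $Lu=F-z$, we get
\[
 -\cE'(\sigma)=\int_0^t\pr{F^h-z^h,E_\sigma L\dot u}+\lambda\int_0^t\pr{u^h,E_\sigma(\dot F-\dot z)}.
\]
Integrate by parts in time in the terms containing $F^h$ and $\dot z$. The bounds just stated give
\begin{equation}\label{eq:Eprime}
 \cE'(\sigma)=O(h^2\lambda)+\int_0^t\pr{z^h,E_\sigma L\dot u}-\int_0^t\pr{z,\lambda E_\sigma^*\dot u^h}.
\end{equation}
Both operators act on each component through the same scalar kernel. The following bounds are proved in the Appendix.

\begin{lemma}\label{lem:kernel}
There is $M\ge1$ with the following property. Let $h$ be small, $h^2\Lambda^3\le\sigma\le1$ and $\ell=M\Lambda\sqrt\sigma$. Let $k(x,y)$ be the kernel of $E_\sigma L$ or of $\lambda E_\sigma^*$. Then
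\begin{enumerate}[(a)]
\item $|k(x,y)|\le Ch^2\Lambda^2\sigma^{-2-d/2}$ for all $x,y$;
\item $|k(x,y)|\le Ch^2$ if $|x-y|\ge\ell$;
\item $|\int_\Omega k(x,y)\dd x|\le Ch^2$ if $y\notin\Sigma_{2\ell}$.
\end{enumerate}
\end{lemma}

Each integral in \eqref{eq:Eprime} equals $\iint k(x,y)(P(y)-D(x,y))\dd x\dd y$ for the corresponding pair $(\zeta,w)$. By (b) and (c), its modulus is at most
\[
 Ch^2+C\sup|k|\,\Bigl(\ell^d\int_{\Sigma_{2\ell}}P+\iint_{|x-y|\le\ell}D\Bigr).
\]
Hence, by (a) and Lemma~\ref{lem:dom},
\[
 |\cE'(\sigma)|\le Ch^2\sigma^{-1}+Ch^2\Lambda^{d+2}\sigma^{-2}\,\cD(S_{M^2\Lambda^2\sigma}).
\]
Let $\sigma_0=h^2\Lambda^{d+3}$ and $\cE^*=\sup_{\sigma\ge\sigma_0}|\cE(\sigma)|<\infty$. By \eqref{eq:lap}, $\cD(S_{M^2\Lambda^2\sigma})\le C(\Lambda^2\sigma+\Gamma)+\cE^*$ for $\sigma\ge\sigma_0$. Integrating over $(\sigma_0,1)$, we find
\[
 \cE^*\le Ch^2\Lambda^{d+5}+C\Lambda^{-1}(\Gamma+\cE^*).
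\]
For small $h$ the last $\cE^*$ can be absorbed. Then \eqref{eq:lap} with $\sigma=\sigma_0$ gives
\[
 \|e(t)\|_V^2\le Ch^2\Lambda^{d+5}+C\int_0^t\nu\|e\|_V^2,
\]
and Gronwall's lemma completes the proof. \qed

\section{Optimality of the rate}\label{sc:sharp}

To prove Theorem~\ref{thm:sharp} we build a dissipation potential for which a slow force makes two short waves rotate quickly. Their speeds agree in the continuous problem but not in the discrete one.

We work with $W_0=0$, for which existence is classical and Sections~\ref{ssc:prelim} and~\ref{sc:rate} apply unchanged. The solutions $u$ and $u^h_\tau$ are uniformly bounded, as in Section~\ref{ssc:proofrate}. They are therefore also the solutions for $W_0(v)=1+(|v|^2-C)_+^4$ with $C$ large, which satisfies (A4).

Let $h\ge0$. Suppose that $w$ is absolutely continuous with values in $X^h$, that $\zeta(t)\in\cK$, and that $\zeta=f-Aw$ on $X^h$. Then \eqref{eq:normal} and \eqref{eq:semi} give
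\begin{equation}\label{eq:stab}
 \frac12\frac{\mathrm d}{\mathrm dt}\pr{A(u^h-w),u^h-w}=\pr{\zeta-z^h,\dot u^h-\dot w}\le\cR_1(\dot w)-\pr{\zeta,\dot w}.
\end{equation}
It thus suffices to construct approximate solutions for which the right-hand side is small.

\subsection{Construction}

Let $T=1$ and $u_0=0$. Identify $\R^6$ with $\R\times\R\times\mathbb C\times\mathbb C$, and set
\[
 A=\operatorname{diag}(L,L,A_+,A_-),\qquad A_+=-5\partial_1^2-\partial_2^2,\qquad A_-=-\partial_1^2-2\partial_2^2 .
\]
For all large integers $j$ we introduce the following quantities, usually omitting the index $j$:
\[
 \eps=2^{-j^2},\quad n=2^{j^3},\quad N=n^4,\quad\omega=2\pi\eps n^2,\quad h=\frac1{\eps n^5},\quad\varrho=\frac\eps N,\quad J=[2^{-j},\tfrac54 2^{-j}].
\]
Then $\omega|J|\in2\pi\mathbb N$ and $\varrho=h^{4/5+o(1)}$. As $j\to\infty$,
\begin{equation}\label{eq:par}
 hN\to0,\qquad\omega h^2N^2|J|\to\infty,\qquad h^2+\eps\omega N^{-3}+\eps^2\omega^4N^{-4}=o(\varrho^2).
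\end{equation}
Let $\Theta(t)=\exp(\ii\omega_j(t-2^{-j}))$ on $J_j$ and $\Theta=1$ elsewhere. The distance from $J_j$ to the other intervals exceeds $|J_j|$. Hence $|\Theta(t')-\Theta(t)|\le\omega_j|t'-t|$ for $t\in J_j$ and all $t'\in[0,1]$. For $\alpha,\gamma\in\mathbb C$ define
\[
 Z(t,\alpha)=\bigl(3-\tfrac12t^2,\ t,\ \alpha\Theta(t),\ \bar\alpha\Theta(t)\bigr),\qquad Y(t,\gamma)=\bigl(1,\ t,\ \ii\gamma\Theta(t),\ \ii\bar\gamma\Theta(t)\bigr).
\]
Let $K$ be the closed convex hull of the unit ball and all $Z(t,\alpha)$ with $t\in[0,1]$, $|\alpha|\le1$. Let $R_1$ be its support function. We compute
\[
 Z(t',\alpha)\cdot Y(t,\gamma)=3+\tfrac12t^2-\tfrac12(t-t')^2+2\operatorname{Re}(\alpha\bar\gamma)\operatorname{Im}\bigl(\Theta(t')\overline{\Theta(t)}\bigr).
\]
For $|\alpha|,|\gamma|\le1$ we have $|Y|\le2$, so maximizing over $K$ gives
\begin{equation}\label{eq:defect}
 R_1(Y(t,\gamma))-Z(t,\alpha)\cdot Y(t,\gamma)\le2\omega_j^2|\gamma|^2,\qquad t\in J_j .
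\end{equation}
For $\gamma=0$ the left-hand side vanishes for all $t$.

Fix $0\ne\chi\in C_c^\infty((-1,1)^2;[0,1])$, and $\eta\in C_c^\infty(\Omega;[0,1])$ with $\eta=1$ on $[-1,1]^2$. Fix also $\vartheta\in C_c^\infty((\frac34,\frac32);[0,1])$ with $\vartheta=1$ on $[1,\frac54]$. With $\xi=(N,2N)$ put
\[
 \varphi_j=\chi\cos(\xi\cdot x),\qquad B(t)=\sum_j\eps_j\vartheta(2^jt)\varphi_j,\qquad f=\bigl(3-\tfrac12t^2+tL\eta,\ t+\tfrac12t^2L\eta,\ B,\ B\bigr).
\]
The summands of $B$ have disjoint supports in time. Thus $|B|\le1$, $f\in C^\infty([0,1];C(\overline\Omega))$, and $f(0)=Z(0,0)\in K$.

\subsection{Numerical dispersion}

Both $A_+$ and $A_-$ have symbol $9N^2$ at $\xi$. On the uniform mesh their stiffness matrices are $h^2$ times the five-point difference operators $A^h_\pm$. With $s(N)=4h^{-2}\sin^2(Nh/2)$, the symbols of $A^h_\pm$ at $\xi$ are $\lambda_+=5s(N)+s(2N)$ and $\lambda_-=s(N)+2s(2N)$. Hence
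\begin{equation}\label{eq:disp}
 \lambda_\pm\sim9N^2,\qquad\lambda_+-\lambda_-=16h^{-2}\sin^4(Nh/2)\sim h^2N^4 .
\end{equation}
Let $G_\pm=A_\pm^{-1}$, and let $G^h_\pm$ be the corresponding finite element solution operators.

\begin{lemma}\label{lem:wkb}
There is a real function $\varphi^h$, supported in $[-1,1]^2$ and with $|\varphi^h|\le1$, such that for both signs
\[
 \|G_\pm\varphi-\varphi/(9N^2)\|+\|G^h_\pm\varphi-\varphi^h/\lambda_\pm\|\le CN^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\ee_\xi=\ee^{\ii\xi\cdot x}$, and let $I_h$ be nodal interpolation. The convolution of $\ee_\xi\chi$ with the hat function of integral one has the form $\ee_\xi\chi_h$, where $|\chi_h|\le1$ and $\chi_h$ is bounded in $C^6$. The load vector of $\ee_\xi\chi$ consists of the nodal values of $h^2\ee_\xi\chi_h$. The product rule for differences gives
\[
 A^h_\pm(\ee_\xi\psi)=\lambda_\pm\ee_\xi(\psi+N^{-1}\cT\psi),\qquad\|\cT\psi\|_{C^k}\le C_k\|\psi\|_{C^{k+2}},
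\]
where $\cT$ enlarges supports by at most $h$. So $w=\lambda_\pm^{-1}\ee_\xi(I-N^{-1}\cT+N^{-2}\cT^2)\chi_h$ satisfies $A^h_\pm w=\ee_\xi\chi_h+O(N^{-3})$ uniformly, with all terms supported in $(-1,1)^2$. By coercivity, $\|G^h_\pm(\ee_\xi\chi)-I_hw\|_V\le CN^{-3}$. Also $w=\lambda_\pm^{-1}\ee_\xi\chi_h+O(N^{-3})$. Take real parts and $\varphi^h=\operatorname{Re}I_h(\ee_\xi\chi_h)$. The argument for $G_\pm$ is the same, with $A_\pm$, $9N^2$, $\chi$ in place of $A^h_\pm$, $\lambda_\pm$, $\chi_h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

For the continuous problem take
\[
 \zeta=Z(t,B),\qquad w=\bigl(t\eta,\ \tfrac12t^2\eta,\ (1-\Theta)G_+B,\ (1-\Theta)G_-B\bigr).
\]
Then $\zeta=f-Aw$, $w(0)=0$ and $w\in W^{1,\infty}(0,1;V)$. Outside the intervals $J_j$ we have $\dot w=\eta Y(t,0)$, so the right-hand side of \eqref{eq:stab} vanishes. On $J_j$ we have $B=\eps\varphi$, and Lemma~\ref{lem:wkb} gives, in $L^2$,
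\[
 \dot w=\eta\,Y\Bigl(t,-\frac{\eps\omega}{9N^2}\varphi\Bigr)+O(\eps\omega N^{-3}).
\]
By \eqref{eq:defect} and \eqref{eq:par}, the right-hand side of \eqref{eq:stab} is $o(\varrho_j^2)$ there. The intervals preceding $J_j$ have smaller $\varrho$. Hence
\begin{equation}\label{eq:contclose}
 \|u-w\|_V=o(\varrho)\qquad\text{on }J .
\end{equation}

For the discrete problem on $J=J_j$, with $h=h_j$, put
\[
 \omega'=\omega\,\frac{\lambda_+-\lambda_-}{\lambda_++\lambda_-},\qquad\alpha(t)=\exp\bigl(\ii\omega'(t-2^{-j})\bigr),
\]
so that $(\omega+\omega')/\lambda_+=(\omega-\omega')/\lambda_-$. Take $\zeta^h=Z(t,\eps\alpha\varphi)$ and
\[
 w^h=\bigl(t\Pi^h\eta,\ \tfrac12t^2\Pi^h\eta,\ \eps(1-\alpha\Theta)G^h_+\varphi,\ \eps(1-\bar\alpha\Theta)G^h_-\varphi\bigr).
\]
Then $\zeta^h=f-Aw^h$ on $X^h$. By Lemma~\ref{lem:wkb}, \eqref{eq:ritz} and the choice of $\omega'$, we have in $L^2$
\[
 \dot w^h=\eta\,Y\Bigl(t,-\frac{\eps(\omega+\omega')}{\lambda_+}\,\alpha\varphi^h\Bigr)+O(h^2+\eps\omega N^{-3}).
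\]
So the right-hand side of \eqref{eq:stab} is again $o(\varrho^2)$. At $t=2^{-j}$ we have $\|w-w^h\|_V\le Ch=o(\varrho)$. Together with \eqref{eq:contclose}, this gives
\begin{equation}\label{eq:discclose}
 \|u^h-w^h\|_V\le C\|(u-u^h)(2^{-j})\|_V+o(\varrho)\qquad\text{on }J .
\end{equation}

By \eqref{eq:disp} and \eqref{eq:par}, $\omega'|J|\to\infty$. Hence $\alpha(t^*)=-1$ for some $t^*\in J$. At that time the third entry of $w^h-w$ is $2\eps\Theta G_+\varphi+O(h)$ in $H^1_0$. Since $c\le\|\varphi\|^2=\pr{A_+G_+\varphi,\varphi}\le CN\|\nabla G_+\varphi\|$, it follows that $\|(w-w^h)(t^*)\|_V\ge c\varrho$. In view of \eqref{eq:contclose} and \eqref{eq:discclose}, this forces $\max_J\|u-u^h\|_V\ge c\varrho$ for large $j$. Finally, for $\tau\le h$, Proposition~\ref{prop:time} gives $\|u^h-u^h_\tau\|_V\le Ch=o(\varrho)$. As $\varrho=h^{4/5+o(1)}$, the theorem follows. \qed

\appendix
\section*{Appendix}

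We prove Lemma~\ref{lem:kernel}. All functions here are scalar. Up to exchanging the variables, $k(\cdot,y)$ is the function
\[
 \rho=(I-\Pi^h_\lambda)w,\qquad\text{where }\ w=Lp_\sigma(\cdot,y)\ \text{ or }\ w=\lambda p_\sigma(\cdot,y).
\]
We use two known facts. The first is the Gaussian bound for the time derivatives of the Dirichlet heat kernel \cite[Chapter 6]{Ou},
\[
 |L_x^jp_\sigma(x,y)|\le C_j\sigma^{-j-d/2}\ee^{-c|x-y|^2/\sigma}.
\]
The second is the theorem of Schatz and Wahlbin \cite{SW}: for the Laplacian on a smooth domain and meshes as in (A7), $\|v-\Pi^hv\|_{L^\infty(\Omega_h)}\le C\Lambda\inf_{v^h\in X^h}\|v-v^h\|_{L^\infty(\Omega_h)}$. We combine it with nodal interpolation, with the estimate $\|v\|_{W^{2,p}}\le Cp\|Lv\|_{L^p}$ for $p=\Lambda$, and with $|v|\le Ch^2\|\nabla v\|_{L^\infty}$ on $\Sigma_{Ch^2}$. This gives the familiar bound
\[
 \|(I-\Pi^h)L^{-1}\|_{L^\infty\to L^\infty}\le Ch^2\Lambda^2 .
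\]

\emph{Proof of (a).} By \eqref{eq:res},
\[
 (I+\lambda L^{-1})\rho=(I-\Pi^h)L^{-1}(Lw+\lambda\rho).
\]
The operator $(I+\lambda L^{-1})^{-1}=I-\lambda(L+\lambda)^{-1}$ has norm at most $2$ on $L^\infty$. Thus $\|\rho\|_{L^\infty}\le Ch^2\Lambda^2(\|Lw\|_{L^\infty}+\lambda\|\rho\|_{L^\infty})$. The last term can be absorbed because $\lambda h^2\Lambda^2\le1/\Lambda$. Since $\|Lw\|_{L^\infty}\le C\sigma^{-2-d/2}$, (a) follows.

\emph{Proof of (b).} For a Lipschitz function $\psi$ with $|\nabla\psi|\le c_0\sqrt\lambda$, let $\|v\|_\psi^2=\int\ee^{2\psi}(|\nabla v|^2+\lambda v^2)$. We claim that if $c_0$ is small, then
\[
 \|\Pi^h_\lambda v\|_\psi\le C\|v\|_\psi,\qquad v\in H^1_0 .
\]
Let $v^h=\Pi^h_\lambda v$. On a simplex $\mathsf T$, let $\|\cdot\|_{\mathsf T}$ be the unweighted version of the norm, and let $c_{\mathsf T}$ be the value of $\ee^{2\psi}$ at a vertex. The oscillation of $\ee^{2\psi}$ on $\mathsf T$ is at most $Cc_0h\sqrt\lambda\,c_{\mathsf T}$, and $h\sqrt\lambda\le1$. Inverse estimates therefore give
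\[
 \|I_h(\ee^{2\psi}v^h)-c_{\mathsf T}v^h\|_{\mathsf T}\le Cc_0c_{\mathsf T}\|v^h\|_{\mathsf T}.
\]
Testing the Galerkin equation with $I_h(\ee^{2\psi}v^h)$ yields
\[
 (1-Cc_0)\sum_{\mathsf T}c_{\mathsf T}\|v^h\|_{\mathsf T}^2\le C\sum_{\mathsf T}c_{\mathsf T}\|v\|_{\mathsf T}\|v^h\|_{\mathsf T},
\]
which proves the claim.

Now take $\psi=c_0\sqrt\lambda\,|\cdot-y|$. Integration by parts and the Gaussian bounds give $\|w\|_\psi^2\le C\int\ee^{2\psi}(|w||Lw|+\lambda w^2)\le h^{-C}$. By the claim and an inverse estimate,
\[
 \|\rho\|_\psi+\|\ee^\psi\rho\|_{L^\infty}\le h^{-C}.
\]
For $|x-y|\ge\ell$ we have $\ee^{-\psi(x)}\le h^{c_0M}$. So (b) holds if $M$ is large.

\emph{Proof of (c).} Let $\phi^h\in X^h$ equal $1$ at all interior nodes, so that $\phi^h=1$ outside $\Sigma_{Ch}$. For the kernel of $E_\sigma L$, Galerkin orthogonality gives
\[
 \int_\Omega\rho=\int_\Omega\rho(1-\phi^h)-\sigma\int_\Omega\nabla\rho\cdot\nabla\phi^h .
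\]
Both integrands on the right are supported in $\Sigma_{Ch}$, which has distance at least $\ell$ from $y\notin\Sigma_{2\ell}$. The bound on $\|\rho\|_\psi$ therefore gives $|\int_\Omega\rho|\le h^{c_0M-C}$.

For the kernel of $\lambda E_\sigma^*$ we have
\[
 \int_\Omega k(x,y)\dd x=\lambda(E_\sigma1)(y)=\lambda\bigl((I-\Pi^h_\lambda)v\bigr)(y),\qquad v=S_\sigma1-\phi^h .
\]
Write $\delta=\dist(\cdot,\partial\Omega)$. The caloric function $1-S_{\sigma'}1$ is bounded by $C\ee^{-\sqrt\lambda\,\delta}$ for $\sigma'\le\sigma$. By interior estimates, $|\nabla S_\sigma1|\le C\sqrt\lambda\,\ee^{-\sqrt\lambda\,\delta}$ where $\delta\ge\sqrt\sigma$. Also $\|\nabla S_\sigma1\|\le C\sqrt\lambda$. Hence $\|v\|_\psi+\|\ee^\psi v\|_{L^\infty}\le h^{-C}$ for $\psi=c_0\sqrt\lambda\,\delta$. As in the proof of (b), we conclude that $\lambda|(E_\sigma1)(y)|\le h^{c_0M-C}$ for $y\notin\Sigma_{2\ell}$. This proves (c) for large $M$. \qed

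\end{document}
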